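# Power Laws in Solar Flares: Which Exponents Does a Turbulent Cascade Predict?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bursts of dissipation in the stationary multiplicative cascade model of turbulence. We prove that the laminar times between bursts, and the durations, peaks and energies of the bursts, all have power-law distributions. The four exponents are obtained in closed form from the anomalous scaling exponents and the detection threshold. For lognormal cascades we determine the two time distributions up to constant factors, including a logarithmic correction. We also derive their steepening at finite Reynolds number. The iterative threshold used for shell models selects the laminar exponent $1+(1+\sqrt{2\mu}/3)^2$, where $\mu$ is the intermittency exponent.

---

Solar flares occur over a very wide range of sizes. In hard X rays their peak flux, energy and duration have distributions $x^{-\alpha}$ with $\alpha\simeq1.7$, $1.5$ and $2$ [1,2]. Building on Parker's picture of coronal dissipation [3], Lu and Hamilton attributed these laws to self-organized criticality (SOC) [4]. Boffetta, Carbone, Giuliani, Veltri and Vulpiani [2] examined a fourth quantity, the time between flares. They measured $\alpha\simeq2.4$, whereas the SOC automaton gave an exponential law. They then found numerically that the thresholded dissipation of an MHD shell model shows all four power laws. The exponents were fitted, and their dependence on the threshold was left unexplained.

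Other sources of broad waiting times have since been identified. Sandpiles produce them when the drive is modulated or correlated [5], or when avalanches are cut by a threshold [6]. The threshold effect has been solved for a birth–death process [7]. Nonstationary Poisson processes give explicit exponents once a flaring rate is prescribed [8]. Fractional Brownian motion gives $\alpha=2-H$, always below $2$ [9].

For intermittent turbulence, the closest results we know are numerical. Buchlin, Galtier and Velli [10] measured how the four shell-model exponents drift with the threshold. Bogachev, Eichner and Bunde [11] found that return intervals in multifractal records follow power laws that depend on threshold and system size. Rigorous and exact results on level sets of log-correlated fields concern the number and local arrangement of high points [12]. We know of no derivation of the four exponents.

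In this letter we give one. We work with the random multiplier description of the cascade, which is also a standard phenomenology of shell models [13], in the sequential form of Refs. [14]. Our theorems concern this stochastic model and not the shell equations of Ref. [2].

Time is measured in units of the dissipative time, and $R=2^n$ is the ratio of the largest to the smallest time scale. We write $\log$ for $\log_2$. The dissipation, sampled at integer times, is

$$\epsilon(t)=2^{Y_{0,n}(t)},\qquad Y_{k,n}(t)=\sum_{j=k}^{n-1}X_j(2^{-j}t). \tag{1}$$

The shells $X_j$ are independent copies of a nonconstant stationary process $X$ with right-continuous paths. We make three assumptions.

(A1) The restrictions of $X$ to two sets at distance at least $1$ are independent.

(A2) $X(0)$ has all exponential moments. For each $p>0$ there are $A,\kappa>0$ such that

$$\big\langle 2^{\,p\sup_{|t|\le h}|X(t)-X(0)|}\big\rangle\le1+Ah^\kappa,\qquad 0<h\le2. \tag{2}$$

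The anomalous exponents and their Legendre transform are

$$\Lambda(q)=\log\langle2^{qX(0)}\rangle,\qquad I(a)=\sup_q\,[qa-\Lambda(q)], \tag{3}$$

so that $\langle\epsilon^q\rangle=R^{\Lambda(q)}$.

(A3) $\Lambda(1)=0$, and $q\Lambda'(q)-\Lambda(q)=1$ has two roots, $q_-<0$ and $q_+>1$.

We set

$$\gamma_\pm=\Lambda'(q_\pm)=\frac{1+\Lambda(q_\pm)}{q_\pm}. \tag{4}$$

These are the familiar speeds of the extremes of a branching random walk [15]. The function $(1+\Lambda(q))/q$ decreases strictly on $(0,q_+]$ and equals $1$ at $q=1$, so $\gamma_+<1$.

Any multiplier law with all exponential moments can be realized under (A1) and (A2). Attach independent marks with that law to a unit Poisson process in the upper half-plane, and let $X(t)$ be the mark of the lowest point with abscissa in $(t-1,t]$. This process jumps at a finite mean rate, which gives (2). The She–Leveque cascade [16] is therefore included. So is the lognormal cascade, in which $X$ is a Gaussian process with Hölder covariance supported in $[-1,1]$. In that case, for $0<\mu<2$,

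$$\Lambda(q)=\tfrac\mu2q(q-1),\qquad q_\pm=\pm q_c=\pm\sqrt{2/\mu},\qquad \gamma_\pm=-\tfrac\mu2\pm\sqrt{2\mu}.$$

A burst is a maximal run of times with $\epsilon>\epsilon_c$, and a laminar phase is a maximal run with $\epsilon\le\epsilon_c$. Their lengths are $\tau_B$ and $\tau_L$. A burst has a peak $\epsilon_{\max}$ and an energy $e=\sum(\epsilon-\epsilon_c)$. Probabilities of these quantities are long-time frequencies among events. We label the threshold by the order $q$ of the moment which it dominates:

$$\epsilon_c=2^u,\qquad u=n\Lambda'(q).$$

**Theorem 1.** *Let $q$ lie in a compact subset of $(q_-,q_+)$. For every $\delta>0$ there are $A,\eta>0$ such that, for all large $R$ and all $1\le s\le R^\eta$,*

$$A^{-1}s^{1-\alpha-\delta}\le P(\xi\ge s)\le A\,s^{1-\alpha+\delta}. \tag{5}$$

*Here $\xi$ is $\tau_L$, $\tau_B$, $\epsilon_{\max}/\epsilon_c$ or $e/\epsilon_c$, and the respective exponents are*

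$$\begin{aligned}\alpha_L&=2+\Lambda(q)-q\gamma_+, &\alpha_B&=2+\Lambda(q)-q\gamma_-,\\ \alpha_P&=1+\frac{\alpha_B-1}{\gamma_+-\gamma_-}, &\alpha_E&=1+\frac{\alpha_B-1}{1-\gamma_-}.\end{aligned} \tag{6}$$

For the lognormal cascade these read

$$\alpha_{L,B}=1+\Big(1\mp\frac q{q_c}\Big)^2,\qquad \alpha_P=1+\frac{(q_c+q)^2}{4q_c},\qquad \alpha_E=1+\frac{(q_c+q)^2}{(q_c+1)^2}. \tag{7}$$

In this case the factors $s^{\pm\delta}$ can be resolved for the two times. We write $\asymp$ for equality up to bounded factors.

**Theorem 2.** *In the lognormal cascade, for $q$ as above, large $R$ and $2\le s\le2^{\sqrt n}$,*

$$P(\tau_{L,B}\ge s)\asymp s^{-(1\mp q/q_c)^2}(\log s)^{\mp3q/(2q_c)}. \tag{8}$$

Simulations have a limited range of scales, so we also need times comparable to a power of $R$.

**Theorem 3.** *Fix $q\in(q_-,q_+)$ and $0<x<1$. Let $\gamma=\gamma_+$ for $\tau=\tau_L$ and $\gamma=\gamma_-$ for $\tau=\tau_B$. If $(1-x)\Lambda'(q_x)+x\gamma=\Lambda'(q)$ has a solution $q_x$, then*

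$$P(\tau\ge R^x)=R^{-\Phi(x)+o(1)},\qquad \Phi(x)=x+(1-x)I(\Lambda'(q_x))-I(\Lambda'(q)). \tag{9}$$

Differentiation gives $\Phi'(x)=\alpha(q_x)-1$. The local exponent is thus (6) evaluated at a running threshold. In the lognormal case $q_x$ always exists, and

$$\Phi(x)=\frac{(\alpha-1)x}{1-x},\qquad \alpha_{\rm local}=1+\frac{\alpha-1}{(1-x)^2}. \tag{10}$$

Finally, Ref. [2] fixes the threshold by iteration, as the mean plus two standard deviations of the signal between bursts. Let $T(\epsilon_c)$ be this quantity for the law of $\epsilon$ conditioned on $\epsilon\le\epsilon_c$.

**Theorem 4.** *In the lognormal cascade, iterate $T$ from $\epsilon_c=\infty$. For every $\delta>0$ and all large $R$, the iterates eventually satisfy $|q+2/3|\le\delta$. As $R\to\infty$, the selected laminar exponent is therefore*

$$\alpha_L=1+\Big(1+\frac{\sqrt{2\mu}}3\Big)^2>2. \tag{11}$$

The idea behind (6) is simple. During a time $2^k$ the shells $j\ge k$ hardly move, while the sum of the faster shells sweeps the range $[\gamma_-k,\gamma_+k]$. A laminar phase of this length needs the slow shells to lie $\gamma_+k$ below the threshold. This has relative weight $2^{k(q\gamma_+-\Lambda(q))}$, and passing from a fraction of time to a number of events costs another factor $2^{-k}$.

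We now give the proofs. The constants $A,c>0$ may change from line to line. They may depend on fixed exponents, on $\delta$ and on the compact range of $q$, but not on $n$, $k$ or $u$. We begin with the slow shells. Put $C=Y_{k,n}$, $m=n-k\ge1$ and

$$\Omega=\sum_{j=k}^{n-1}\omega_j,\qquad \omega_j=\sup_{|t|\le2^{k+1}}|X_j(2^{-j}t)-X_j(0)|.$$

**Lemma 1.** *Let $q$ lie in any compact set and let $p\ge0$.*

*(a) $\langle2^{qC(0)+p\Omega}\rangle\le A\,2^{m\Lambda(q)}$.*

*(b) $\langle2^{p\Omega};\,z\le C(0)\le z+1\rangle\le A\,m^{-1/2}2^{m\Lambda(q)-qz}$ for all real $z$.*

*(c) There is a constant $w$ such that, for $z=m\Lambda'(q)$ and large $m$,*

$$P(|C(0)-z|\le w,\ \Omega\le w)\ge c\,m^{-1/2}2^{-mI(z/m)}.$$

*Proof.* Tilt the probability by $2^{qC(0)-m\Lambda(q)}$. The shells remain independent, and the $X_j(0)$ are identically distributed with mean $\Lambda'(q)$. By (2) and the Cauchy–Schwarz inequality, the tilted mean $c_j$ of $2^{p\omega_j}$ is at most $1+A2^{-\kappa'(j-k)}$ for some $\kappa'>0$. Hence $\prod c_j\le A$, which is (a).

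Tilt again, by $2^{p\Omega}/\prod c_j$. The shells are still independent, and the law of $X_j(0)$ dominates $1/A$ times its once-tilted law. We may therefore draw each $X_j(0)$ from the once-tilted law with probability $1/A$, and from some other law otherwise. Given that $N$ terms are of the first kind, the Berry–Esseen theorem bounds the probability of any unit interval by $A(1+N)^{-1/2}$. Averaging over the binomial variable $N$ gives $Am^{-1/2}$. Undoing both tilts yields (b).

Under the first tilt, Berry–Esseen gives $P(|C(0)-z|\le w_0)\ge m^{-1/2}$ for a large fixed $w_0$ and large $m$. By (b) with $p=1$, the part of this event with $\Omega>w$ has tilted probability at most $A(2w_0+1)2^{-w}m^{-1/2}$. Choosing $w\ge w_0$ large and undoing the tilt proves (c). ∎

Next we treat the fast shells, $F_k=Y_{0,k}$. For an interval $J$ of integers let

$$U=\min_JF_k,\qquad V=\max_JF_k,\qquad Z=\sum_J2^{F_k}.$$

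The next lemma adapts standard arguments for branching walks [15] and cascades [17] to the stationary signal (1).

**Lemma 2.** *(a) Both $\langle2^{q_+(V-\gamma_+k)}\rangle$ and $\langle2^{q_-(U-\gamma_-k)}\rangle$ are at most $|J|2^{-k}$.*

*If $2^{k-2}\le|J|\le2^{k+2}$, then also:*

*(b) $P(V\le(\gamma_+-\delta)k)+P(U\ge(\gamma_-+\delta)k)\le A2^{-Bk}$ for all $\delta,B>0$.*

*(c) $\langle(2^{-k}Z)^{q_+}\rangle\le A$.*

*Proof.* For (a), bound the extreme term by the sum over $J$ and use (4).

For (b) it suffices to treat $V$, since the argument for $U$ is the same with $X$ replaced by $-X$. Take $\delta$ small and put $a=\gamma_+-\delta$. Divide a real interval of length $2^k$ into $2^L$ cells and retain every second cell. Call a retained cell a child if $Y_{k-L,k}\ge aL$ throughout it. Repeat the construction inside each child with the next $L$ shells.

By (A1), stationarity and scaling, the descendants form a Galton–Watson process. By Lemma 1(c), its mean offspring number is at least $cL^{-1/2}2^{L[1-I(\gamma_+-\delta/2)]}$ for large $L$. Since $I(\gamma_+-\delta/2)<1$, we can fix $L$ so that this exceeds $1$. The process then survives with a probability $\rho>0$. Hence

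$$P\big(\max_{[1,2^\ell]}F_\ell\ge a\ell\big)\ge\rho\quad\text{whenever }L\text{ divides }\ell.$$

Now choose such an $\ell$ with $k-\ell=\eta k+O(L)$. For large $k$, the interval $J$ contains $k^2$ cells of length $2^\ell$ at mutual distance at least $2^\ell$. The probability that $\max F_\ell<a\ell$ in all of them is at most $(1-\rho)^{k^2}$. By Lemma 1(a), the probability that $Y_{\ell,k}<-\delta k$ somewhere in them is at most

$$Ak^2\,2^{-\lambda\delta k+(k-\ell)\Lambda(-\lambda)}$$

for any $\lambda>0$. Choose $\lambda=(B+2)/\delta$, and then $\eta$ so small that $\eta|\Lambda(-\lambda)|\le1$ and $\eta|a|\le\delta$. Outside an event of probability $A2^{-Bk}$ we have $V\ge(\gamma_+-3\delta)k-O(L)$. As $\delta$ is arbitrary, (b) follows.

For (c), put $p=q_+$ and let $z_k$ be the moment in question for $J=[1,2^k]$. Split $J$ into $2^L$ cells. On each cell, bound $2^{Y_{k-L,k}}$ by its maximum. The $p$-th moment of this maximum is at most $A2^{L\Lambda(p)}$ by Lemma 1(a).

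The normalized sums of $2^{F_{k-L}}$ over the cells have mean $1$. They are independent of these maxima, and mutually independent among cells of equal parity. For independent nonnegative variables, Rosenthal's inequality [18] states that

$$\Big\langle\Big(\sum\xi_i\Big)^p\Big\rangle\le A\Big[\Big(\sum\langle\xi_i\rangle\Big)^p+\sum\langle\xi_i^p\rangle\Big].$$

Applying it to each parity class, conditionally on the maxima, gives

$$z_k\le A2^{L\Lambda(p)}+A2^{L[1+\Lambda(p)-p]}z_{k-L},$$

with $A$ independent of $L$. Since $1+\Lambda(p)-p=p(\gamma_+-1)<0$, this recursion contracts for large $L$, and $z_k$ is bounded. A general $J$ is covered by four such intervals. ∎

We shall use the following consequence, for $J$ as in (b):

$$\langle2^{\lambda(U-\gamma_-k)}\rangle\le A2^{\delta k}\qquad(\lambda\ge q_-,\ \delta>0). \tag{12}$$

For $\lambda\le0$ it follows from (a) and Jensen's inequality. For $\lambda>0$ it follows from (b), the Cauchy–Schwarz inequality and the bound $U\le F_k(t)$ at one point $t\in J$.

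*Proof of Theorem 1.* It is enough to consider bursts. The estimates for durations use neither $\Lambda(1)=0$ nor $q_+>1$, and they are insensitive to ties at the threshold. They therefore apply to laminar phases after the reflection $(X,u,q)\to(-X,-u,-q)$.

Let $r$ be the number of bursts per unit time, which is also that of laminar phases. Write

$$y=C(0)-u,\qquad \pi_k(q)=(n-k)^{-1/2}2^{(n-k)\Lambda(q)-qu},\qquad \theta(q)=1+\Lambda(q)-q\gamma_-.$$

We first prove the upper bounds, treating $u$ and $q$ as unrelated for the moment. For real $a\le b$,

$$\langle2^{p(y+\Omega)};\ a-\Omega\le y\le b+\Omega\rangle\le A\pi_k(q)(1+b-a)\big(2^{(p-q)a}+2^{(p-q)b}\big). \tag{13}$$

Indeed, when $y\in[i,i+1]$ the event forces $\Omega\ge d_i-1$, where $d_i$ is the distance from $i$ to $[a,b]$. Insert the factor $2^{\lambda(\Omega-d_i+1)}\ge1$ with $\lambda=|p-q|+1$, apply Lemma 1(b), and sum over the integers $i$.

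Take $1\le k<n$ and $J=[0,2^{k+1}]$. Partition $[1,2^{k+1}]$ into at most eight blocks of length $\lceil2^{k-2}\rceil$. Let $U'\ge U$ be the largest of the block minima of $F_k$. It also satisfies (12).

At most two bursts with $\tau_B\ge2^{k-1}$ can start in $[1,2^k]$. Any such burst covers a whole block, and it is preceded by a point of $J$ where $\epsilon\le\epsilon_c$. Its existence thus implies

$$-U'-\Omega\le y\le-U+\Omega.$$

If also $\tau_B<2^k$, the burst lies in $J$. Its peak or energy, divided by $\epsilon_c$ and denoted by $G$, then obeys $G\le H2^{y+\Omega}$. Here $H=2^V$ for the peak and $H=Z$ for the energy.

Define $Q_k(0)=P(\tau_B\ge2^{k-1})$, and $Q_k(p)=\langle G^p;\,2^{k-1}\le\tau_B<2^k\rangle$ for $p>0$. Count the bursts that start in $[1,2^k]$, condition on $F_k$, and apply (13). This gives

$$2^kr\,Q_k(p)\le A\pi_k(q)\Big\langle H^p(1+U'-U)\big(2^{(q-p)U}+2^{(q-p)U'}\big)\Big\rangle. \tag{14}$$

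Put $h=\gamma_+$ for the peak, $h=1$ for the energy, and $D=h-\gamma_-$. By Lemma 2, $2^{-hk}H$ has a bounded moment of order $q_+$. By (12), every moment of $1+U'-U$ is at most $A2^{\delta k}$. Hölder's inequality therefore applies to (14) whenever

$$\frac p{q_+}+\frac{\max(p-q,0)}{|q_-|}<1, \tag{15}$$

and it yields

$$r\,Q_k(p)\le A\pi_k(q)\,2^{k(-1+q\gamma_-+pD+\delta)}. \tag{16}$$

For $p=0$, condition (15) only requires $q>q_-$.

For $q_-<q<q_+$, condition (15) holds on the whole range $0\le p<\theta(q)/D$. To see this, note that $\theta$ is convex, with $\theta(q_-)=0$ and $\theta(q_+)=q_+(\gamma_+-\gamma_-)\le q_+D$. Hence

$$p<\frac{\theta(q)}D\le q_+\frac{q-q_-}{q_+-q_-}.$$

This gives both $p<q_+$ and $p/q_++(p-q)/|q_-|<1$, which together are (15).

We turn to the lower bounds. For $\ell<k$ and real $v$, consider the event

$$\mathcal D=\Big\{\min_{[1,2^\ell]}F_k\ge v+2w+1,\quad \min_{[1,2^k]}F_k\le v-2w-1\Big\}.$$

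It is independent of $\mathcal S=\{|y+v|\le w,\ \Omega\le w\}$. When both occur, $\epsilon\ge2\epsilon_c$ on $[1,2^\ell]$ and $\epsilon<\epsilon_c$ somewhere in $[1,2^k]$. A burst containing $[1,2^\ell]$ then ends in $[1,2^k]$, so

$$2^kr\,P(\tau_B\ge2^\ell)\ge P(\mathcal D)P(\mathcal S). \tag{17}$$

Choose $\ell=\lfloor(1-\delta)k\rfloor$ and $v=\gamma_-k+\delta k/(2|q_-|)$. By Lemma 2(a), the first condition in $\mathcal D$ fails with probability at most $A2^{-\delta k/2}$. By Lemma 2(b), the second fails with probability tending to zero. Thus $P(\mathcal D)\to1$ as $k\to\infty$.

The same burst is also large. On $[1,2^\ell]$ we have three estimates:

- $\max F_\ell\ge(\gamma_+-\delta)\ell$ with probability tending to $1$, by Lemma 2(b).
- $\min Y_{\ell,k}\ge-(|\Lambda(-1)|+1)(k-\ell)$ with probability tending to $1$, by Lemma 1(a).
- $\sum2^{F_\ell}\ge2^{\ell-1}$ with probability at least $c$, by Lemma 2(c) and the Paley–Zygmund inequality.

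For large $k$ these events and $\mathcal D$ occur together with probability at least $c/2$. On their intersection with $\mathcal S$, the burst has $G\ge2^{k(D-O(\delta))}$. For the energy we have used $\epsilon-\epsilon_c\ge\epsilon/2$ on $[1,2^\ell]$. Consequently

$$2^kr\,P\big(G\ge2^{k(D-O(\delta))}\big)\ge c\,P(\mathcal S). \tag{18}$$

The constants implicit in $O(\delta)$ do not depend on $\delta$.

Now set $u=n\Lambda'(q)$ and let $k\le\eta n$, with $\eta$ small. For $v=O(k)$ we have $(u-v)/(n-k)=\Lambda'(q')$ with $q'=q+O(k/n)$. Lemma 1(c) at $q'$, followed by a Taylor expansion about $q'$, gives

$$P(\mathcal S)\ge c\,\pi_k(q)\,2^{qv-O(k^2/n)}. \tag{19}$$

Moreover $\pi_k(q)\asymp\pi_0(q)2^{-k\Lambda(q)}$ for $k\le n/2$.

Equation (16) with $k=1$ and $p=0$ gives $r\le A\pi_0(q)$. Equations (17) and (19), with one large fixed $k$, give the reverse bound. Therefore

$$r\asymp\pi_0(q)=n^{-1/2}R^{-I(\Lambda'(q))}. \tag{20}$$

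After division by $r$, the probabilities in (17) and (18) are at least $c\,2^{-k(\theta+O(\delta)+O(\eta))}$. This proves the lower bounds in (5), since $\theta=\alpha_B-1$.

Likewise (16) becomes $Q_k(p)\le A2^{-k(\theta-pD-\delta)}$. The case $p=0$ is the upper bound for durations. For peaks and energies take $p=(\theta-2\delta)/D$ and $K=1+\lceil(\log s)/D\rceil$. Then

$$P(G\ge s)\le s^{-p}\sum_{k\le K}Q_k(p)+Q_{K+1}(0)\le A\,s^{-(\theta-2\delta)/D}.$$

Since $\delta$ is arbitrary, this completes the proof. ∎

*Proof of Theorem 2.* We use Proposition 1.1 and Theorem 1.2 of Ding, Roy and Zeitouni [19], in the following form. Let a centered Gaussian field on $N$ consecutive integers have constant variance and covariance $\ln N-\ln\max(|t-t'|,1)+O(1)$. Then its maximum minus

$$\sqrt2\ln N-\frac3{2\sqrt2}\ln\ln N$$

is tight, and it exceeds $z\ge1$ with probability at most $Aze^{-\sqrt2z}$.

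By (A1) and (2), the field $-(F_k-\langle F_k\rangle)\ln2/\sqrt\mu$ has this covariance when $|J|\asymp2^k$. Hence, with

$$b_k=\gamma_-k+\frac3{2q_c}\log k,$$

the variable $U-b_k$ is tight and $P(U\le b_k-z)\le Az2^{-q_cz}$.

The opposite tail obeys $P(U\ge b_k+z)\le A2^{-Bz}$ for every $B$. To prove this, set $\lambda=3B+6$ and take $\eta$ small. If $z>k/(2\eta)$, Markov's inequality for $2^{\lambda F_k(t)}$ at a single point suffices.

Otherwise, for large $z$, put $\ell=k-\lceil\eta z\rceil$ and choose $\lceil z^2\rceil$ cells of length $2^\ell$ in $J$, separated as before. By tightness, each independently has $\min F_\ell\le b_\ell+A\le b_k+z/2$ with probability at least $1/2$. By Lemma 1(a), $Y_{\ell,k}$ exceeds $z/3$ somewhere in these cells with probability at most $Az^22^{-\lambda z/3+\eta z\Lambda(\lambda)}$. This proves the tail bound.

It follows that $\langle2^{\lambda(U-b_k)}\rangle\le A$ for each $\lambda>-q_c$, and the same holds for $U'$. The average in (14), with $p=0$, is then at most $A2^{qb_k}$.

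For the lower bound take $\ell=k-L$ and $v=b_k+A_0$, with $A_0$ and $L$ constant. By tightness we can fix $A_0$ so that the second condition in $\mathcal D$ holds with probability at least $3/4$. Also, with probability at least $3/4$,

$$\min_{[1,2^\ell]}F_k\ge b_\ell+L\Lambda'(0)-O(\sqrt L)=b_k+L\sqrt{2\mu}-O(\sqrt L)$$

for large $k$. Here we used tightness, the Gaussian law of $Y_{\ell,k}(0)$, and Lemma 1(a) for its oscillation. Thus $P(\mathcal D)\ge1/2$ for a large fixed $L$.

The error in (19) is bounded when $k=O(\sqrt n)$. Equations (14), (17), (19) and (20) now give

$$P(\tau_B\ge2^k)\asymp2^{-k(1+\Lambda(q))+qb_k}.$$

This is (8) for bursts, and reflection gives the laminar times. ∎

*Proof of Theorem 3.* For bursts we have $q_x>q>q_-$. Apply (16) with $p=0$, $k=\lfloor xn\rfloor$ and $q_x$ in place of $q$, keeping $u=n\Lambda'(q)$. It gives

$$r\,P(\tau_B\ge R^x)\le A\,R^{-x-(1-x)I(\Lambda'(q_x))+\delta}.$$

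For the reverse bound use (17) with $k=\lceil(xn+1)/(1-\delta)\rceil$, and with $\ell$ and $v$ as in the proof of Theorem 1. Then $\ell\ge xn$ and $P(\mathcal D)\to1$. Lemma 1(c), applied at $z=u-v$, gives the same exponent up to $O(\delta)$. Divide by (20) and let $\delta\to0$. Reflection again gives the laminar case. ∎

*Proof of Theorem 4.* Conditioned on $\epsilon\le\epsilon_c$, the variable $\zeta=\ln(\epsilon_c/\epsilon)\ge0$ has density proportional to

$$\exp\Big(q\zeta-\frac{\zeta^2}{2\mu\ln R}\Big).$$

For $q=-\beta<0$ this tends to the exponential law of rate $\beta$. Uniformly for $\beta$ in compact subsets of $(0,\infty)$,

$$\frac{T(\epsilon_c)}{\epsilon_c}\longrightarrow\frac{\beta+2\sqrt{\beta/(\beta+2)}}{\beta+1}.$$

The limit is below $1$ for $\beta<2/3$ and above $1$ for $\beta>2/3$.

For all $q$ we have $T/\epsilon_c\le\sqrt5\,\langle e^{-2\zeta}\rangle^{1/2}\le\sqrt5$, and the average decreases with $q$. Thus $T/\epsilon_c\le\sqrt{5/7}+o(1)$ for all $q\ge-1/3$.

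Fix a small $\delta$ and take $R$ large. When $q\ge-2/3+\delta$, each step reduces $\epsilon_c$ by a fixed factor. When $-2/3-2\delta\le q\le-2/3-\delta$, each step increases it.

No step can overshoot. An upward step changes $q$ by $O(1/n)$, because $T\le\sqrt5\,\epsilon_c$. For downward steps, $T(\epsilon_c)$ is at least the conditional mean of $\epsilon$, which increases with $\epsilon_c$. At $q=-2/3-\delta$ this mean is a fixed fraction of the threshold. A step from $q\ge-2/3-\delta$ therefore lands above $-2/3-\delta-O(1/n)$.

Hence the orbit enters the interval $|q+2/3|\le2\delta$ and stays there. Theorem 1 is uniform in $q$, so (7) gives (11). ∎

Let us compare these results with what has been measured. By (6), raising the threshold lowers $\alpha_L$ and raises the other three exponents. These are the trends reported for the shell model in Ref. [10]. For every cascade in our class, $\alpha_L>2$ exactly when $q<0$, and $\alpha_B>2$ exactly when $q>0$. Also $\alpha_E>2$ exactly when $q>1$, so Hudson's criterion for heating by small events [20] can be met or missed by the same signal, depending on the threshold.

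A threshold exceeded during a fixed fraction of the time has $q\to0$. Then $\alpha_L=\alpha_B=2$ for all multiplier laws. As an illustration, take the lognormal cascade with the hydrodynamic value $\mu=0.25$ [21]. Equation (7) gives

$$(\alpha_P,\alpha_E,\alpha_B)=(1.71,\ 1.55,\ 2),$$

close to the flare values $(1.7,\ 1.5,\ 2)$. We do not claim that this value of $\mu$ has been established for the corona.

Eliminating both $\mu$ and the threshold from (7) leaves two relations without free parameters:

$$\sqrt{\alpha_L-1}+\sqrt{\alpha_B-1}=2,\qquad \frac{\alpha_B-1}{\alpha_E-1}=\Big(1+\frac{\alpha_B-1}{4(\alpha_P-1)}\Big)^2. \tag{21}$$

Published shell-model fits obey them only roughly. The first sum is $2.40$ for Ref. [2] and $2.11$ for the thresholded series of Ref. [10]. The second relation predicts $\alpha_E=1.73$ and $2.03$, against the fitted $1.8$ and $2.31$.

Equation (11) gives $\alpha_L=2.53$ at $\mu=0.25$, compared with $2.70$ in Ref. [2]. However, the accompanying $\alpha_B=1.58$ is well below the reported $2.2$. In fact Theorem 1 shows that no cascade of our class has both time exponents above $2$ asymptotically. Theorem 3 shows how such fits can arise at finite $R$: for local lognormal exponents the first sum in (21) becomes $2/(1-x)$, which equals $2.40$ at $x=1/6$.

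The solar waiting times of Ref. [2] are measured from peak to peak. Such an interval contains a laminar phase and is contained in that phase together with its two adjacent bursts. Conversely, each burst is covered by two consecutive such intervals. Their exponent in (5) is therefore $\min(\alpha_L,\alpha_B)\le2$. Within this model, the observed $2.4$ and the still steeper tails recently reported for the whole Sun [22] cannot be asymptotic exponents. They would have to reflect a finite range of scales, as in (10), or an ingredient outside the model, such as the solar cycle [8].

Multiplicative intermittency alone thus produces all four power laws, and it determines their exponents once the threshold is specified. Shell models have, in addition, correlations between neighboring multipliers and fluctuating turnover times. Extending (6) to their equations of motion remains open.

---

[1] N. B. Crosby, M. J. Aschwanden and B. R. Dennis, Sol. Phys. **143**, 275 (1993).

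[2] G. Boffetta, V. Carbone, P. Giuliani, P. Veltri and A. Vulpiani, Phys. Rev. Lett. **83**, 4662 (1999); arXiv:chao-dyn/9904043.

[3] E. N. Parker, Astrophys. J. **330**, 474 (1988).

[4] E. T. Lu and R. J. Hamilton, Astrophys. J. **380**, L89 (1991).

[5] J. P. Norman, P. Charbonneau, S. W. McIntosh and H.-L. Liu, Astrophys. J. **557**, 891 (2001); R. Sánchez, D. E. Newman and B. A. Carreras, Phys. Rev. Lett. **88**, 068302 (2002).

[6] M. Paczuski, S. Boettcher and M. Baiesi, Phys. Rev. Lett. **95**, 181102 (2005).

[7] F. Font-Clos, G. Pruessner, N. R. Moloney and A. Deluca, New J. Phys. **17**, 043066 (2015).

[8] M. S. Wheatland, Astrophys. J. **536**, L109 (2000); M. J. Aschwanden, J. R. Johnson and Y. I. Nurhan, Astrophys. J. **921**, 166 (2021).

[9] M. Ding and W. Yang, Phys. Rev. E **52**, 207 (1995).

[10] E. Buchlin, S. Galtier and M. Velli, Astron. Astrophys. **436**, 355 (2005); arXiv:astro-ph/0411592.

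[11] M. I. Bogachev, J. F. Eichner and A. Bunde, Phys. Rev. Lett. **99**, 240601 (2007).

[12] Y. V. Fyodorov, P. Le Doussal and A. Rosso, J. Stat. Phys. **149**, 898 (2012); M. Biskup and O. Louidor, Ann. Inst. H. Poincaré Probab. Stat. **55**, 1948 (2019).

[13] R. Benzi, L. Biferale and G. Parisi, Physica D **65**, 163 (1993).

[14] L. Biferale, G. Boffetta, A. Celani, A. Crisanti and A. Vulpiani, Phys. Rev. E **57**, R6261 (1998); P. Mannersalo, I. Norros and R. H. Riedi, Adv. Appl. Probab. **34**, 888 (2002).

[15] J. D. Biggins, Adv. Appl. Probab. **8**, 446 (1976).

[16] Z.-S. She and E. Leveque, Phys. Rev. Lett. **72**, 336 (1994).

[17] J.-P. Kahane and J. Peyrière, Adv. Math. **22**, 131 (1976).

[18] H. P. Rosenthal, Israel J. Math. **8**, 273 (1970).

[19] J. Ding, R. Roy and O. Zeitouni, Ann. Probab. **45**, 3886 (2017); arXiv:1503.04588.

[20] H. S. Hudson, Sol. Phys. **133**, 357 (1991).

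[21] K. R. Sreenivasan and P. Kailasnath, Phys. Fluids A **5**, 512 (1993).

[22] Y. Zhang, R. Liu, J. Liu and D. Wang, arXiv:2604.00877 (2026).
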